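\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Eigenpolynomials of exactly solvable operators in the whole plane, and the interlacing of their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let
$$\LL=\sum_{k=1}^{M}\rho_k(z)\frac{d^k}{dz^k},\qquad \deg\rho_k\le k,\quad \deg\rho_M=M\ge2 .$$
The zeros of the eigenpolynomials $Q_n$ of $\LL$ accumulate on a tree, and an expansion of $Q_n$ is known away from it. We find the expansion on the tree, including its branch points, and a uniform formula in terms of Wright functions at each regular singular point. For Fuchsian operators this describes $Q_n$ in the whole plane. We deduce the interlacing conjecture of Masson and Shapiro. We also show that, when $\rho_M$ has simple zeros, the zeros of $Q_n$ and $Q_{n+1}$ are real and interlace for large $n$ if $\LL$ is real and $\rho_{M-1}/\rho_M$ has $M$ real poles with positive residues. Apart from the case of a vanishing residue, this condition is necessary.
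\end{abstract}

\section{Introduction}

Fix $M\ge2$ and a non-degenerate exactly solvable operator
$$\LL=\sum_{k=1}^{M}\rho_k(z)\frac{d^k}{dz^k},\qquad \rho_k(z)=\sum_{j=0}^k\rho_{k,j}z^j,\qquad \rho_{M,M}=1 .$$
A constant term would only shift the spectrum, so we omit it. We write $\rho=\rho_M$ and assume that $\rho$ has at least two distinct zeros. For large $n$ there is a unique monic eigenpolynomial $Q_n$ of degree $n$. Its eigenvalue is $\nu_n^M$, where
$$\nu_n=n-\kappa+O(1/n),\qquad \kappa=\frac{M-1}{2}-\frac{\rho_{M-1,M-1}}{M}.$$

Masson and Shapiro \cite{MS} studied the zeros of $Q_n$ numerically and made a series of conjectures. Bergkvist and Rullg{\aa}rd \cite{BR} proved that the zeros stay bounded and that their normalized counting measures converge to a measure $\mu$. The support $T$ of $\mu$ is a finite tree, which contains the zeros of $\rho$ and lies in their convex hull. In particular $n^{-1}\log|Q_n|$ tends in $L^1_{\rm loc}$ to $u(z)=\int\log|z-\zeta|\,d\mu(\zeta)$.

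Borrego-Morell \cite[Th.~1]{BM} proved that, on compact subsets of $\Omega=\CC\setminus T$,
\begin{equation}\label{outer}
Q_n\sim e^{(n-\kappa)\Phi_0+\Phi_1}\Bigl(1+\frac{C_1}{n}+\frac{C_2}{n^2}+\cdots\Bigr).
\end{equation}
Here the $C_j$ are holomorphic in $\Omega$,
$$\Phi_0'=\rho^{-1/M},\qquad \Phi_1'=\frac{M-1}{2M}\frac{\rho'}{\rho}-\frac{\rho_{M-1}}{M\rho},$$
and $\Phi_0-\log z$ and $\Phi_1-\kappa\log z$ vanish at infinity. Thus $u=\Re\Phi_0$ in $\Omega$.

Formula \eqref{outer} holds only where $Q_n$ has no zeros. It leaves three questions open.
\begin{enumerate}
\item How does the expansion change across $T$? This Stokes phenomenon is proposed as a problem in \cite[\S4]{BM}.
\item Do the zeros of $Q_n$ and $Q_{n+1}$ interlace along $T$? This was conjectured in \cite{MS} for the operators $y\mapsto(\rho y)^{(M)}$.
\item Which operators have eigenpolynomials with only real zeros? This is asked in \cite[Remark 1.2]{HST}.
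\end{enumerate}
We answer the first two questions. We answer the third for large degrees and interlacing zeros, when $\rho$ has simple zeros, except for a boundary case.

For $M=2$ the $Q_n$ are Jacobi polynomials, and the answers come from the formulas of Darboux, Mehler--Heine and Hilb \cite[Ch.~VIII]{Sz}. Two-term formulas for polynomial solutions of more general second-order equations are in \cite{MR}. Hypergeometric limits at an endpoint are known for several explicit families of multiple orthogonal polynomials \cite{VA}. For $M\ge3$ there is in general no explicit formula for $Q_n$, and orthogonality holds only in exceptional cases, recently classified in \cite{CS}. The closest result on real zeros is due to Br\"and\'en \cite{Br}. It covers all degrees, under the assumption that the operator preserves real-rootedness.

\subsection{Notation and statement of the results}

Let $\UU_d$ be the group of $d$-th roots of unity. Fix $p\in\CC$, let $m\ge0$ be its multiplicity as a zero of $\rho$, and put $d=M-m\ge1$. The branches of $w=\int_p^z\rho^{-1/M}$ are Euclidean coordinates for the flat metric $|\rho|^{-1/M}|dz|$. The relation $\xi^d=w^M$ defines a conformal coordinate $\xi$ at $p$, up to a factor in $\UU_d$. Put $h(x)=\Re x^{d/M}$, with the principal branch.

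We shall see in Lemmas \ref{limit} and \ref{cone} that there is a nonempty set $I\subset\UU_d$ such that
\begin{equation}\label{ucone}
u=u(p)+\max_{\omega\in I}h(\omega\xi)\quad\text{near }p.
\end{equation}
Thus $T$ cuts a small disk about $p$ into sectors $\Omega_\omega$, $\omega\in I$, where $\Omega_\omega$ contains the direction $\omega\xi>0$.

\begin{theorem}\label{T1}
Let $\rho(p)\neq0$. The restrictions of $\Phi_0,\Phi_1,C_j$ to $\Omega_\omega$ extend to holomorphic functions $\Phi_0^\omega,\Phi_1^\omega,C_j^\omega$ in a disk about $p$. For every $N$, uniformly in this disk,
$$Q_n=\sum_{\omega\in I}e^{(n-\kappa)\Phi_0^\omega+\Phi_1^\omega}\Bigl(1+\sum_{j=1}^N\frac{C_j^\omega}{n^j}+O(n^{-N-1})\Bigr).$$
\end{theorem}

A zero $p$ of $\rho$ is \emph{Fuchsian} if all the limits $b_k=\lim_{z\to p}(z-p)^{M-k}\rho_k/\rho$ are finite. Its \emph{parameters} $\beta_1,\dots,\beta_m$ are then defined by
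$$P(s)=\sum_{k=d}^Mb_k\,(s)_{k-d}=\prod_{i=1}^m(s+\beta_i),$$
where $(s)_k$ is the falling factorial. A simple zero is always Fuchsian, with $\beta_1=\rho_{M-1}(p)/\rho'(p)$. For the operators $y\mapsto(\rho y)^{(M)}$ every zero is Fuchsian, with $\beta_i=d+i$.

Let $\sigma=(md/2-\sum\beta_i)/M$, which is the residue of $\Phi_1'$ at $p$. Write $e^{\Phi_1}=\text{const}\cdot\xi^\sigma A$, with $A$ holomorphic and $A(p)=1$. Define the Wright function
$$\phi(x)=\sqrt{M/d}\,(2\pi)^{m/2}M^{\sigma M/d}\sum_{j\ge0}\frac{(d\,M^{-M/d}x)^j}{j!\,\prod_{i=1}^m\Gamma\bigl((j+\beta_i)/d\bigr)}$$
and the weight $\EE(x)=(1+|x|)^{\Re\sigma}e^{h(x)}$. Put $x=\nu_n^{M/d}\xi$. Fix a branch of $(\Phi_0,\Phi_1)$ in each sector, and define constants $K_{n,\omega}$ by
$$e^{\nu_n\Phi_0+\Phi_1}=K_{n,\omega}\,A\,(\omega x)^\sigma e^{(\omega x)^{d/M}}\quad\text{in }\Omega_\omega .$$

\begin{theorem}\label{T2}
Let $p$ be a Fuchsian zero of $\rho$. Uniformly in a fixed disk about $p$,
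$$Q_n=A\sum_{\omega\in I}K_{n,\omega}\bigl(\phi(\omega x)+o(1)\,\EE(\omega x)\bigr).$$
\end{theorem}

If all zeros of $\rho$ are Fuchsian, Theorems \ref{T1} and \ref{T2} cover every point of the plane. For $M=2$, $\phi$ is a Bessel function up to a power of $x$, and Theorem \ref{T2} is a formula of Hilb type.

The \emph{vertices} of $T$ are its branch points and the zeros of $\rho$. A point $z$ of an edge splits $T$ into two parts. Choose one end of the edge and let $t(z)\in(0,1)$ be the $\mu$-mass of the part containing that end. The function $t$ is affine in $w$, so it extends holomorphically, and $\Re t$ gives the orthogonal projection onto the edge in the flat metric.

\begin{theorem}\label{T3}
Let $\Gamma$ be a closed arc of an edge of $T$. Suppose that $\Gamma$ contains no vertex, except possibly one leaf that is Fuchsian with positive parameters. Then $\Gamma$ has a neighborhood in which, for all large $n$, the zeros of $Q_n$ and $Q_{n+1}$ are simple and their projections strictly alternate.
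\end{theorem}

So interlacing away from the vertices holds for every $\LL$. For the operators of \cite{MS} it holds all the way to the leaves.

\begin{theorem}\label{T4}
\begin{itemize}
\item[a)] Let $\LL$ have real coefficients, and let all zeros of $\rho$ be real and Fuchsian with positive parameters. Then, for all large $n$, the zeros of $Q_n$ are real and simple and strictly interlace those of $Q_{n+1}$.
\item[b)] Let $M\ge3$ and let $\rho$ have simple zeros. If the conclusion of a) holds, then $\LL$ has real coefficients, the zeros of $\rho$ are real, and $\rho_{M-1}/\rho'\ge0$ at each of them.
\end{itemize}
\end{theorem}

For simple zeros, the hypothesis of a) is Stieltjes' classical condition on the two top coefficients. The real polynomials $\rho_1,\dots,\rho_{M-2}$ are arbitrary.

\subsection{Outline of the proof and structure of the paper}

Section \ref{S2} constructs exponential solutions on flat disks and shows that a growth bound forces all but a few of them to be negligible. Together with \eqref{outer}, this gives Theorem \ref{T1}.

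The main work is Proposition \ref{main} in Section \ref{S3}. For $M\ge3$, along most directions from a singular point $Q_n$ is in general neither the largest nor the smallest solution. Integration from one end therefore loses it. We identify the local limit along the $d$ directions of maximal growth. We then bound the solution on every radius by integrating some components outwards and the others inwards, as in Levinson's theorem \cite{Ea}.

Near a leaf, the zeros of $Q_n$ and $Q_{n+1}$ are closer than the error in Theorem \ref{T2}. To separate them, we approximate $Q_n$ with exponential accuracy by a non-polynomial solution that is holomorphic in the eigenvalue.

Section \ref{S4} describes the Stokes phenomenon. Section \ref{S5} proves Theorems \ref{T3} and \ref{T4} and extends Theorem \ref{T1} to Heine--Stieltjes polynomials.

\section{Exponential solutions and their growth}\label{S2}

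Let $p$ be a Fuchsian zero of $\rho$, or a point with $m=0$, in which case $\sigma=0$. Consider
\begin{equation}\label{eq}
\LL y=\nu^My,\qquad |\nu|\text{ large},\quad |\arg\nu|\le\pi/(2M),
\end{equation}
in a small disk about $p$. Put $x=\nu^{M/d}\xi$, $F=y/A$ and $G=x^{-\sigma}F$, and let $X$ be a branch of $\nu w$, so that $X^M=x^d$.

The operator $\xi^d\LL$ is a polynomial in $\xi\,d/d\xi$ with holomorphic coefficients. In the variable $w$,
$$\LL=\frac{d^M}{dw^M}-M\frac{d\Phi_1}{dw}\frac{d^{M-1}}{dw^{M-1}}+\cdots,$$
so conjugation by $e^{\Phi_1}$ removes the second term. Hence \eqref{eq} becomes
$$G^{(M)}+\sum_{j=2}^Mq_j(\xi)X^{-j}G^{(M-j)}=G,$$
with derivatives taken in $X$. The $q_j$ are holomorphic and independent of $\nu$, and $q_j=O(\xi^j)$ if $m=0$.

For $\eta\in\UU_M$ put $Y_\eta=M^{-1}\sum_{l=0}^{M-1}\eta^{-l}G^{(l)}$. Then $G=\sum Y_\eta$, and the vector $Y$ satisfies
\begin{equation}\label{sys}
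Y'=(\Lambda+E)Y,\qquad \Lambda=\operatorname{diag}(\eta),\qquad \|E\|\le C|X|^{-2}\quad(|X|\ge1).
\end{equation}
If $m=0$, then $\|E\|\le C|\nu|^{-2}$ in the whole disk. We use the maximum norm, and $e_\eta$ denotes the standard basis. A change of branch permutes the components of $Y$ and multiplies them by a constant.

Parts a) and c) of the next lemma are the usual WKB construction; compare \cite[Prop.~1]{BM}.

\begin{lemma}\label{disk}
Let $\|E\|\le CR^{-2}$ on $D=\{|X-X_0|\le R\}$, with $R$ large.
\begin{itemize}
\item[a)] System \eqref{sys} has a basis $Y^\eta=e^{\eta(X-X_0)}(e_\eta+O(1/R))$ on $D$.
\item[b)] Let $\emptyset\neq J\subset\UU_M$, $L=\max_{\eta\in J}\Re\eta(X-X_0)$ and $\epsilon=\frac14(1-\cos\frac{2\pi}M)$. If $Y=\sum c_\eta Y^\eta$ satisfies $\|Y\|\le e^{L+\epsilon R}$ on $D$, then the terms with $\eta\notin J$ are $O(e^{L-\epsilon R})$ for $|X-X_0|\le\epsilon R$.
\item[c)] Let $m=0$ and let $D$ correspond to a fixed disk about $w=0$. For each $N$ the basis can be chosen so that
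$$G^\eta=e^{\eta\nu w}\Bigl(1+\sum_{j=1}^Na_{\eta,j}(w)\nu^{-j}+O(\nu^{-N-1})\Bigr),$$
with holomorphic $a_{\eta,j}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Put $Y^\eta=e^{\eta(X-X_0)}(e_\eta+Z)$ and solve
$$Z_{\eta'}(X)=\int_{X_{\eta'}}^Xe^{(\eta'-\eta)(X-s)}\bigl[E(e_\eta+Z)\bigr]_{\eta'}(s)\,ds,$$
where $X_{\eta'}$ maximizes $\Re(\eta'-\eta)X$ on $D$. Along the straight segment the exponential has modulus at most $1$. So the integral operator has norm $O(1/R)$.

b) By a), $|c_\eta e^{\eta(X-X_0)}|\le2\|Y(X)\|$. For $\eta\notin J$, take $X-X_0=R/\eta$ to get $|c_\eta|\le2e^{-3\epsilon R}$. On the smaller disk both $|L|$ and $|X-X_0|$ are at most $\epsilon R$, and the claim follows.

c) The $a_{\eta,j}$ are found successively by quadratures. The truncated series solves \eqref{sys} with relative error $O(\nu^{-N-2})$. The integral equation of a), on a disk of radius $O(|\nu|)$, gives a correction of relative size $O(\nu^{-N-1})$.
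\end{proof}

Put $\zeta=x/|\nu|^{M/d}$, which is a rotation of $\xi$. Use the flat polar coordinates $s=|\zeta|^{d/M}$ and $\psi=\frac dM\arg\zeta$, with $\psi\in\RR$. Call a function \emph{elementary} if it has the form $c+s\cos(\psi-2\pi l/M)$ with $l\in\ZZ$. Such functions are affine in flat coordinates.

\begin{lemma}\label{limit}
Take a sequence of holomorphic solutions of \eqref{eq}, with $\nu\to\infty$, such that $|\nu|^{-1}\log|F|\to v$ in $L^1_{\rm loc}$ in the variable $\zeta$. Near each point that is not a zero of $\rho$, the function $v$ is a maximum of elementary functions, and $\|Y\|\le e^{|\nu|v+o(|\nu|)}$. Near a point where only one of them is maximal, the convergence is uniform.
\end{lemma}

\begin{proof}
Expand $Y$ in the basis of Lemma \ref{disk}, and pass to a subsequence on which each $|\nu|^{-1}\log|c_\eta|$ has a limit, possibly infinite. After subtracting the largest of these quantities, one term dominates exponentially off finitely many lines. This identifies $v$, shows that the largest limit is finite, and gives the other assertions. They do not depend on the subsequence.
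\end{proof}

For $v=u$ this convexity was found in \cite{BR}.

\begin{lemma}\label{cone}
Let $m\ge1$. Let $v$ be subharmonic near $\zeta=0$, and locally a maximum of elementary functions for $\zeta\ne0$. Then $v=v(0)+\max_{\omega\in I}h(\omega\zeta)$ near $0$, for some nonempty $I\subset\UU_d$.
\end{lemma}

\begin{proof}
On a flat half-disk centered at $0$, the function $v$ is locally convex, hence convex. So it is a maximum of at most $M$ elementary functions. Close to $0$, only those that are maximal at $0$ matter. Therefore $v=v(0)+sH(\psi)$, where $H$ is piecewise of the form $\cos(\psi-2\pi l/M)$.

The period $2\pi d/M$ of $H$ is less than $2\pi$. So $H$ has breakpoints, and each piece is shorter than $2\pi$. At a breakpoint the two slopes are opposite, and by convexity the first is negative. Hence each piece passes through exactly one maximum and no minimum. Thus $H$ is the cosine of the distance from $\psi$ to the set $\{H=1\}$, which is the assertion.
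\end{proof}

These two lemmas prove \eqref{ucone} at every point $p$.

\section{Asymptotics on the tree}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Expand $Q_n/A$ in the basis of Lemma \ref{disk}\,c). By \eqref{ucone}, Lemma \ref{limit} and Lemma \ref{disk}\,b), the terms with $\eta\notin I$ are exponentially small compared with $e^{nu}$ in a smaller disk. The remaining coefficients are at most $e^{nu(p)+o(n)}$.

Fix $\omega\in I$ and a point $z_\omega\in\Omega_\omega$ of that disk. Near $z_\omega$, the term $\omega$ equals $Q_n$ up to an exponentially small relative error. So its coefficient is determined by \eqref{outer} at $z_\omega$. Since $\nu_n-(n-\kappa)$ is a power series in $1/n$, this term has an expansion of the form \eqref{outer}, with holomorphic coefficients, in the whole disk. Near $z_\omega$ these coefficients agree with those of \eqref{outer}. Summing over $I$ completes the proof.
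\end{proof}

In the rest of this section $p$ is a Fuchsian zero of $\rho$. As $\nu\to\infty$, the equation for $F$ in the variable $x$ tends to
\begin{equation}\label{model}
(M/d)^M\,P\Bigl(x\frac d{dx}\Bigr)F^{(d)}=F .
\end{equation}

\begin{lemma}\label{wright}
The functions $\phi(\omega x)$, $\omega\in\UU_d$, form a basis of the entire solutions of \eqref{model}. They have order $d/M$. As $x\to+\infty$, the quotient $\phi(\omega x)/(x^\sigma e^{x^{d/M}})$ tends to $1$ if $\omega=1$ and to $0$ otherwise.
\end{lemma}

\begin{proof}
For $F=\sum f_jx^j/j!$ the equation reads $(M/d)^MP(j)f_{j+d}=f_j$. In each residue class modulo $d$, one coefficient of large index determines all the others. So there is one solution for each class, namely the corresponding part of the series for $\phi$.

For $x\to+\infty$, Stirling's formula shows that the terms form a Gaussian peak at $j_*=\frac dMx^{d/M}$, with variance $j_*d/M$. Summing over the peak, each residue class contributes $d^{-1}x^\sigma e^{x^{d/M}}(1+o(1))$.
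\end{proof}

For $I\subset\UU_d$ write $H_I(x)=\max_{\omega\in I}h(\omega x)$ and $\EE_I(x)=\max_{\omega\in I}\EE(\omega x)$. Let $\dots<\psi_i<\psi_{i+1}<\dots$ be the values of $\psi$ at which $\omega x>0$ for some $\omega\in I$, and let $\omega_i$ be the corresponding roots of unity. Put
$$g_i=(\omega_ix)^\sigma e^{(\omega_ix)^{d/M}},$$
continued from the principal branch at $\psi=\psi_i$.

\begin{proposition}\label{main}
Take a sequence of solutions of \eqref{eq}, holomorphic in a fixed disk about $p$, with $\nu\to\infty$ and $\max_{|x|\le1}|F|=1$. Along a subsequence the following hold.
\begin{itemize}
\item[a)] $F\to F_\infty=\sum_{\omega\in\UU_d}c_\omega\phi(\omega x)\not\equiv0$, locally uniformly in $x$.
\item[b)] $|\nu|^{-1}\log|F|\to v$, where $v=H_I(\zeta)$ near $0$, for a set $I$ that contains every $\omega$ with $c_\omega\ne0$.
\item[c)] $F=F_\infty+o(\EE_I)$ uniformly in a disk $|\xi|\le\delta$, where $\delta$ depends only on $v$.
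\item[d)] For $\psi_i\le\psi\le\psi_{i+1}$ and $x\to\infty$,
$$F_\infty=c_{\omega_i}g_i+c_{\omega_{i+1}}g_{i+1}+O(\EE_I/|X|).$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the inner limit.} For $x\neq0$ the equation is regular and its coefficients converge. By Cauchy's estimates on $|x|=1/2$ and Gronwall's inequality, $F$ is locally bounded in $x$. So a) follows from Lemma \ref{wright}.

\emph{Step 2: the directions of maximal growth.} Gronwall's inequality in \eqref{sys} gives
\begin{equation}\label{gron}
\|Y\|\le Ce^{|X|}\qquad(|X|\ge1)
\end{equation}
throughout the disk, uniformly in $\nu$.

Fix $\omega\in\UU_d$. On the radius $\omega x>0$ take $X>0$ and $G=(\omega x)^{-\sigma}F$. Then $(e^{-X}Y_1)'=O(X^{-2})$. For $\eta\ne1$ we have $\Re\eta<1$, so variation of constants gives $e^{-X}Y_\eta=O(X^{-2})$. Hence there are bounded constants $c_\omega(\nu)$ such that
\begin{equation}\label{ray}
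e^{-X}(\omega x)^{-\sigma}F=c_\omega(\nu)+O(1/X)
\end{equation}
on the whole radius, uniformly in $\nu$. Let first $\nu\to\infty$ and then $X\to\infty$. By Lemma \ref{wright}, $c_\omega(\nu)\to c_\omega$.

\emph{Step 3: the limit potential.} By \eqref{gron} and \eqref{ray}, the subharmonic functions $|\nu|^{-1}\log|F|$ are bounded above and do not tend to $-\infty$. So a subsequence converges to some $v$. We have $v\le s$, with equality on each radius $\omega\zeta>0$ for which $c_\omega\ne0$. Lemmas \ref{limit} and \ref{cone} give b).

\emph{Step 4: estimates on one circle.} We claim that there is $\epsilon_1>0$ with the following property. If $S$ is large and
\begin{equation}\label{hyp}
\|Y\|\le e^{H_I(x)+\epsilon_1S}\quad\text{for }S/2\le|X|\le2S,
\end{equation}
then on $|X|=S$ we have $\|Y\|=O(e^{H_I(x)})$ and, for $\psi_i\le\psi\le\psi_{i+1}$,
\begin{equation}\label{two}
F=c_{\omega_i}(\nu)g_i+c_{\omega_{i+1}}(\nu)g_{i+1}+O(\EE_I/S).
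\end{equation}

To see this, note that $\psi_{i+1}-\psi_i<2\pi$. So $g_i$ and $g_{i+1}$ belong to different roots $\eta$, and they have equal exponential size only on the bisector. Cover the arc $\psi_i\le\psi\le\psi_{i+1}$ by the inner disks of Lemma \ref{disk}\,b), with radii proportional to $S$. Center one disk on the bisector, and choose the others to avoid the lines where $H_I$ is not harmonic. After rescaling, the covering is independent of $S$.

If $\epsilon_1$ is small, Lemma \ref{disk}\,b) applies in each disk. Up to exponentially small terms, it leaves two basis solutions in the disk on the bisector and one in each of the others. In the disk containing $\psi=\psi_i$, the coefficient of $g_i$ is $c_{\omega_i}(\nu)+O(1/S)$, by \eqref{ray}. Compare consecutive disks at a common point off the bisector. The coefficient changes by $O(1/S)$ at each of boundedly many steps. The same holds for $g_{i+1}$, starting from $\psi_{i+1}$. This proves the claim.

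\emph{Step 5: intermediate scales.} By b) and Lemma \ref{limit}, \eqref{hyp} holds for $S=S_1=\delta_1|\nu|$, if $\delta_1$ is small and $\nu$ is large. So $\|Y\|=O(e^{H_I})$ on $|X|=S_1$. The same bound holds on any fixed circle $|X|=S_0$, by Step 1.

On a radius we have $X=re^{i\psi}$ and $H_I=\gamma r$, for a constant $\gamma$. Let $B$ be the maximum of $e^{-\gamma r}\|Y\|$ for $S_0\le r\le S_1$. Integrate the equation for $Y_\eta$ from $S_0$ if $\Re(\eta e^{i\psi})\le\gamma$, and from $S_1$ otherwise. In both cases the exponential factor has modulus at most $1$. Thus
$$B\le C(S_0)+CB/S_0 .$$
For a large fixed $S_0$, this bounds $B$ uniformly in $\psi$ and $\nu$.

Hence \eqref{hyp}, and with it \eqref{two}, holds for all large $S\le S_1/2$. Letting $\nu\to\infty$ gives d). Subtracting d) from \eqref{two} gives
$$F-F_\infty=\bigl(o(1)+O(1/|X|)\bigr)\EE_I .$$
Together with a), this proves c).
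\end{proof}

Fix a small $\delta_0>0$ such that \eqref{ucone} holds for $|\xi|\le2\delta_0$. Define points $z_\omega$ by $\omega\xi(z_\omega)=\delta_0$, and put $s_0=\delta_0^{d/M}$. In the setting of Proposition \ref{main}, suppose that $\arg\nu\to\theta$. Then
\begin{equation}\label{point}
|\nu|^{-1}\log|y(z_\omega)|\to s_0\cos\theta\qquad\text{for every }\omega\in I.
\end{equation}
Indeed, $v$ is convex on the radius towards $z_\omega$, and its initial slope is $\cos\theta$. This is the largest slope of an elementary function on that radius, and only one gradient attains it. So $v=s\cos\theta$ on the radius. Any other elementary function that was maximal at $z_\omega$ would exceed $v$ just before $z_\omega$. Now \eqref{point} follows from Lemma \ref{limit}.

Fix also a point $x_0$ with $\phi(x_0)\ne0$.

\begin{lemma}\label{family}
For large $\nu$ there is a unique solution $y_*(z,\nu)$ of \eqref{eq}, holomorphic at $p$, such that $y_*(z_\omega,\nu)=0$ for all $\omega\in\UU_d\setminus\{1\}$ and $y_*/A=\phi(x_0)$ at $x=x_0$. It is holomorphic in $\nu$, and
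$$y_*/A=\phi(x)+o(\EE(x))\qquad\text{as }\nu\to\infty,\ z\to p .$$
Moreover $|\phi|\le C\EE$ and, for $0\le\arg x\le2\pi$ and $x\to\infty$,
\begin{equation}\label{phias}
\phi(x)=x^\sigma e^{x^{d/M}}+(e^{-2\pi i}x)^\sigma e^{(e^{-2\pi i}x)^{d/M}}+O\bigl(|x|^{-d/M}\EE(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $J$ such that $P(j)\ne0$ for $j\ge J$. The coefficient of $(z-p)^j$ in \eqref{eq} involves the Taylor coefficients $y_0,\dots,y_{j+d}$, the last with a nonzero multiple of $P(j)$. So the equations with $j\ge J$ determine $y$ from $y_0,\dots,y_{J+d-1}$. By Fuchs' theorem the resulting series converges, locally uniformly in $\nu$. The first $J$ equations and the $d$ conditions of the lemma form a square linear system for these coefficients, holomorphic in $\nu$.

Take any sequence of nonzero solutions that vanish at the points $z_\omega$, $\omega\ne1$, with $\nu\to\infty$. Normalize them and apply Proposition \ref{main}. By \eqref{point}, $I=\{1\}$. So $F_\infty$ is a nonzero multiple of $\phi$, and it does not vanish at $x_0$. Hence the homogeneous system has only the trivial solution for large $\nu$. This gives existence, uniqueness and holomorphy. The estimates are parts c) and d) of the proposition.
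\end{proof}

Formula \eqref{phias} is a special case of Wright's expansions \cite{Wr}.

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{main} to any subsequence of $Q_n/N_n$, where $N_n=\max_{|x|\le1}|Q_n/A|$. Then $v=u-u(p)$, so $I$ is the set in \eqref{ucone} and $\delta$ does not depend on the subsequence.

For $\omega\in I$, compare \eqref{ray} with \eqref{outer} at a fixed distance from $p$. This gives $K_{n,\omega}/N_n\to c_\omega$. The ratios of the $|K_{n,\omega}|$ are bounded, because $\Re\Phi_0$ tends to $u(p)$ in every sector and $\Im\nu_n$ is bounded. Since $F_\infty\not\equiv0$, each $|K_{n,\omega}|$ is therefore comparable to $N_n$. The theorem follows from c) and the bound $|\phi|\le C\EE$.
\end{proof}

\section{The Stokes phenomenon}\label{S4}

Near infinity the flat metric $|\rho|^{-1/M}|dz|$ is a half-cylinder, whose circles are the curves $\Re\Phi_0=c$. Call a path from $p$ to infinity \emph{shortest} if it realizes the distance from $p$ to all these circles for large $c$. This notion depends only on $\rho$.

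\begin{proposition}
The initial directions of the shortest paths from $p$ to infinity are exactly the directions $\omega\xi>0$, $\omega\in I$. The tree $T$ consists of the zeros of $\rho$ and the points with at least two such directions.
\end{proposition}

\begin{proof}
By \eqref{ucone}, $u$ is $1$-Lipschitz in the flat metric. It increases at unit speed exactly in the stated directions. Since $I$ is never empty and the metric is complete, every path along which $u$ increases at unit speed can be continued to infinity with the same property. So the distance from $p$ to $\{u=c\}$ is $c-u(p)$, and the shortest paths are exactly these paths. Finally, $u$ is harmonic near $p$ if and only if $m=0$ and $|I|=1$.
\end{proof}

Thus $T$ is the cut locus of infinity, together with the zeros of $\rho$. Theorem \ref{T1} says that $Q_n$ is the sum of the continuations of its formal expansion at infinity along the shortest paths, each with multiplier $1$. At a branch point of $T$ off the zeros of $\rho$, three or more of these terms are present, and no special function is needed.

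\section{Applications}\label{S5}

\subsection{The interlacing conjecture}

\begin{lemma}\label{LP}
If all $\beta_i$ are positive, then the zeros of $\phi$ are negative and simple.
\end{lemma}

\begin{proof}
The function $\prod_i1/\Gamma((s+\beta_i)/d)$ belongs to the Laguerre--P\'olya class and has only negative zeros. By Laguerre's theorem \cite[Ch.~VIII]{Le}, its values at the nonnegative integers form a multiplier sequence. Applying it to an exponential function shows that $\phi$ has only negative zeros.

Let $\phi_1$ be obtained from $\phi$ by replacing $\beta_1$ with $\beta_1+d$. Then $\phi$ is a multiple of $x\phi_1'+\beta_1\phi_1$. Since $\phi_1$ has order less than $1$ and real zeros, $\phi_1'/\phi_1+\beta_1/x$ has negative derivative on the real line, off its poles. So a zero of $\phi$ of order $l\ge2$ is a zero of $\phi_1$ of order $l+1$. Repeating the argument gives a nonzero solution of an equation \eqref{model} with a zero of order at least $M$ at a regular point. This is impossible.
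\end{proof}

\begin{lemma}\label{close}
Let $p$ be a Fuchsian leaf, with $\xi$ chosen so that $I=\{1\}$. There are constants $N_n'\ne0$ and $c>0$ such that, in a fixed disk about $p$,
$$Q_n/N_n'=y_*(\cdot,\nu_n)+O(e^{-cn}\EE).$$
\end{lemma}

\begin{proof}
Choose $N_n'$ so that $y=Q_n/N_n'-y_*$ vanishes at $x=x_0$. By Theorem \ref{T2}, $N_n'\sim K_{n,1}$. So \eqref{ucone} gives
$$|y(z_\omega)|\le\exp\bigl(ns_0\cos(2\pi/M)+o(n)\bigr),\qquad\omega\ne1 .$$
If $y\not\equiv0$, divide it by $N_n''=\max_{|x|\le1}|y/A|$ and apply Proposition \ref{main}. The limit $F_\infty$ vanishes at $x_0$, so $c_\omega\ne0$ for some $\omega\neq1$. By \eqref{point}, $N_n''$ is exponentially small. The lemma now follows from \eqref{gron}, in a small enough disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that $\Gamma$ contains no vertex. Then Theorem \ref{T1} has two terms, which we label $+$ and $-$. Choose the branches so that one is continued into the other around the part of $T$ that defines $t$. Since $\Phi_0'$ is the Cauchy transform of $\mu$, we may assume that $\Phi_0^+-\Phi_0^-=2\pi it$. Put
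$$g(t)=\frac{\Phi_1^+-\Phi_1^-}{2\pi i}-\kappa t+\frac12 .$$
By Rouch\'e's theorem, the zeros of $Q_n$ near $\Gamma$ are simple and are given by $nt+g(t)=j+O(1/n)$, $j\in\ZZ$. That is,
$$t_{n,j}=\frac{j-g(j/n)}{n}+O(n^{-2}).$$
Consequently
$$t_{n,j}-t_{n+1,j}=\frac{j}{n^2}+O(n^{-2}),\qquad t_{n+1,j+1}-t_{n,j}=\frac{n-j}{n^2}+O(n^{-2}).$$
Both differences have positive real part, because $j/n$ stays in a compact subset of $(0,1)$.

It remains to treat a fixed small disk about a leaf $p$. There the edge is $\xi<0$. If $t$ is measured from $p$, it is a positive multiple of $W=(-\xi)^{d/M}$. Write the zeros of $\phi$ as $-X_j^{M/d}$, with $0<X_1<X_2<\cdots$. By Lemma \ref{LP} and \eqref{phias}, the gaps $X_{j+1}-X_j$ are bounded below. Also, for each $\epsilon>0$, we have $|\phi|\ge c_\epsilon\EE$ outside the sets $|\nu W-X_j|<\epsilon$.

Fix a small $\epsilon$. By Lemma \ref{family} and Rouch\'e's theorem, the zeros of $y_*(\cdot,\nu)$ in a small disk are simple and are given by
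$$W=X_j(\nu)/\nu,\qquad |X_j(\nu)-X_j|<\epsilon .$$
Choose $\delta$ small. For $X_j\le\delta n$, the function $X_j(\nu)$ is holomorphic in the disk $|\nu-n|\le n/(2M)$. Cauchy's estimate gives $X_j'(\nu)=O(\epsilon/n)$ near $\nu_n$, with a constant depending only on $M$.

By Lemma \ref{close}, the zeros of $Q_n$ near $p$ are $W_{n,j}=X_j(\nu_n)/\nu_n+O(e^{-cn})$. Since $\nu_{n+1}-\nu_n\to1$,
$$W_{n,j}-W_{n+1,j}=\frac{X_j+O(\epsilon)}{n^2}\,(1+o(1)).$$
The real part is positive if $\epsilon$ is small compared with $X_1$. It is at most $2\delta/n$, which for small $\delta$ is less than $\Re(W_{n+1,j+1}-W_{n+1,j})$. So the projections alternate, starting with a zero of $Q_{n+1}$.
\end{proof}

On an arc without vertices, the two differences above have imaginary part $O(n^{-2})$ and real part of order $1/n$. So any other smooth projection onto the edge gives the same order.

\subsection{Operators whose eigenpolynomials have real zeros}

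Suppose that $\LL$ has real coefficients and that $\rho$ has real zeros. Then $T$ is a real segment. Let $p$ be a Fuchsian zero of $\rho$ in its interior, so that $|I|=2$. Choose $\xi$ so that $\Omega_1$ is the upper half-disk.

Since $\xi^d$ is real on $\RR$, we can write $x=e^{-i\alpha}\tau$, where $0<\alpha<\pi$ and $\tau$ is real and increasing on $\RR$. Put $f(\tau)=\phi(e^{-i\alpha}\tau)$ and $f^*(\tau)=\overline{f(\bar\tau)}$. With conjugate branches in the two sectors, Theorem \ref{T2} reads
\begin{equation}\label{real1}
Q_n/A=K_nf+\overline{K_n}f^*+o(|K_n|\EE_I),\qquad K_n=K_{n,1}.
\end{equation}
The ratio $K_{n+1}/K_n$ tends to $q=e^{\Phi_0(p+i0)}$, and $\arg q=\pi\mu((p,\infty))\in(0,\pi)$. Replacing $\nu_n$ by $\nu_{n+1}$ changes $X$ by $O(w)$. So, as $n\to\infty$ and $z\to p$, we have in the same variable $\tau$
\begin{equation}\label{real2}
Q_{n+1}/A=qK_nf+\overline{qK_n}f^*+o(|K_n|\EE_I).
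\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
a) By \eqref{outer} and the boundedness of the zeros, all zeros approach $T$. Away from the interior zeros of $\rho$, Theorem \ref{T3} shows that they are simple and that their projections alternate. They are real, since conjugate zeros would have the same projection.

Let $p$ be an interior zero of $\rho$. We claim that, in a fixed disk about $p$ and for large $n$, every nontrivial real combination of $Q_n$ and $Q_{n+1}$ has only real simple zeros. Otherwise a sequence of such combinations has non-real or multiple zeros $z_n\to p$. Since $q\notin\RR$, formulas \eqref{real1} and \eqref{real2} show that, after normalization and along a subsequence, these combinations have the form
$$A\bigl(e^{i\theta}f+e^{-i\theta}f^*+o(\EE_I)\bigr).$$

Suppose that $\tau(z_n)$ is bounded. By Lemma \ref{LP}, the zeros of $f$ lie in the open lower half-plane, and $f$ has order less than $1$. Its product expansion shows that $|f|>|f^*|$ in the upper half-plane and that $\arg f$ has nonvanishing derivative on $\RR$. So $e^{i\theta}f+e^{-i\theta}f^*$ has only real simple zeros.

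Suppose instead that $\tau(z_n)\to\infty$. By \eqref{phias}, $z_n$ stays at bounded distance from the real axis in the variable $X$. Take a Euclidean coordinate $r$ that is real on that half-axis and centered at the projection of $z_n$. After normalization, a subsequence converges to $e^{ar}\cos(br+\theta')$, with $a,b,\theta'$ real and $b\neq0$. This function also has only real simple zeros.

In both cases Hurwitz's theorem and conjugation symmetry give a contradiction, which proves the claim. It follows that near $p$ the two polynomials have no common zero and that $Q_{n+1}/Q_n$ has no real critical point. So their zeros alternate there. The neighborhoods used cover $T$, and each overlap contains many zeros. Hence the alternation is global.

b) The zeros of $\rho$ lie on $T$, so they are real. The operator $\mathcal N=\LL-\overline{\LL}$ has order $k<M$, and the real polynomials $Q_n$ are its eigenfunctions for large $n$. So $\mathcal N$ commutes with $\LL$. If $\mathcal N\ne0$, its leading coefficient $a$ satisfies $M\rho a'=k\rho'a$, that is, $a^M=c\rho^k$. As $\rho$ has simple zeros, $k=0$. Since $\mathcal N1=0$, we conclude that $\mathcal N=0$.

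Let $p$ be a zero of $\rho$. We show that $\phi$ has no zeros with $\Re x>0$.

Suppose that $p$ is an endpoint of $T$. By interlacing, the extreme zeros of $Q_n$ move outwards as $n$ grows. They tend to the endpoints, so all zeros lie in $T$. By Theorem \ref{T2} and Hurwitz's theorem, $\phi$ has only nonpositive zeros.

Suppose that $p$ is interior. By interlacing, $Q_{n+1}/Q_n$ maps the upper half-plane into itself. Pass to a limit in \eqref{real1} and \eqref{real2}, and put $f_1=e^{i\theta}f$. Then $f_1+f_1^*$ has only real zeros, and
$$0\le\Im\frac{qf_1+\bar qf_1^*}{f_1+f_1^*}=\Im q\;\frac{|f_1|^2-|f_1^*|^2}{|f_1+f_1^*|^2}\qquad(\Im\tau>0).$$
A zero of $f_1$ in the upper half-plane would therefore be a zero of $f_1^*$, and so of $f_1+f_1^*$, which is impossible. Thus $\phi$ has no zeros in an open half-plane bounded by a line through $0$ and containing the positive axis. The same holds in the conjugate half-plane, and the two together cover $\Re x>0$.

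So $\phi$ is a real entire function of order less than $1$ with all zeros in $\Re x\le0$. Its product expansion shows that its nonzero Taylor coefficients have the same sign. Now suppose that $\beta_1<0$. Since $d=M-1\ge2$, there is $j\ge0$ with $-d<j+\beta_1<0$. The $j$-th coefficient of $\phi$ is then negative, while those of large index are positive. Hence $\beta_1\ge0$.
\end{proof}

\subsection{Heine--Stieltjes polynomials}

Now let $\deg\rho_k\le k+r$, with $\rho=\rho_M$ monic of degree $M+r$. Suppose that
$$\LL S_n=\nu_n^MV_nS_n,\qquad \nu_n\sim n,$$
where $S_n$ and $V_n$ are monic polynomials of degrees $n$ and $r$, and $V_n\to V$. Holst and Shapiro \cite[Ths.~2--4]{HS} proved that the zeros of $S_n$ are bounded and that their normalized counting measures converge. The limit is supported on a finite forest $T_V$, and its Cauchy transform is an $M$-th root of $V/\rho$.

Let $\exp\sum_{j\ge0}\nu^{1-j}\Phi_j(z;V)$ be the formal solution at infinity with $\Phi_0'=(V/\rho)^{1/M}\sim1/z$. Each $\Phi_j'$ vanishes at infinity, and we normalize $\Phi_j=\text{const}\cdot\log z+o(1)$.

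\begin{theorem}
Let $V(p)\rho(p)\ne0$. For each sector of $\CC\setminus T_V$ at $p$, continue the $\Phi_j$ from infinity into that sector, along a path that avoids $T_V$ and the zeros of $V\rho$. Denote the results by $\Phi_j^\omega$. Then, for every $N\ge1$ and uniformly near $p$,
$$S_n=\sum_\omega\exp\Bigl(\sum_{j=0}^N\nu_n^{1-j}\Phi_j^\omega(z;V_n)\Bigr)\bigl(1+O(n^{-N})\bigr).$$
\end{theorem}

\begin{proof}
Replace each $\rho_k$ by $\rho_k/V_n$. Away from the zeros of $V\rho$, the estimates of Section \ref{S2} are uniform in $n$. Near a point off $T_V$ only one term survives in Lemma \ref{disk}\,b). So
$$D_n=\frac{S_n'}{S_n}-\sum_{j=0}^N\nu_n^{1-j}\Phi_j'(z;V_n)=O(n^{-N})$$
there. Outside a large circle, $D_n$ is holomorphic and vanishes at infinity. Hence it equals $O(n^{-N})/z+O(n^{-N}z^{-2})$, where the first coefficient is a constant.

Integrate from infinity to the circle, and then along the chosen path. This gives the one-term formula at points of each sector. The proof of Theorem \ref{T1} now applies, with this formula in place of \eqref{outer}.
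\end{proof}

For $M=2$, formulas of this type to leading order are in \cite{MR}.

\section{Concluding remarks}

Proposition \ref{main} does not require the solution to be a polynomial. It therefore gives a local answer to Problem 1 of \cite{BM}, on eigenfunctions other than the $Q_n$.

Two cases are not settled here. Theorem \ref{T4} does not decide what happens when $\rho_{M-1}$ vanishes at a simple zero of $\rho$. Theorem \ref{T2} excludes multiple zeros of $\rho$ that are not Fuchsian. At such a point the bound on $E$ in \eqref{sys} fails, and the lower coefficients introduce new scales.

\begin{problem}
Describe $Q_n$ uniformly near an irregular singular point of $\LL$, and decide whether its zeros can all be real for all large $n$.
\end{problem}

\end{document}
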